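\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\AAA}{\mathrm{A}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\MMM}{\mathrm{M}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\ZB}{\mathbf{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Orders of commutators]{A short proof of Tong-Viet's theorem on orders of commutators}
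\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an element of a finite group $G$ and let $p$ be a prime. Tong-Viet showed that if all the commutators $[x,g]$ with $g\in G$ are $p$-elements, then they generate a $p$-group. We give a shorter proof. It uses the classification of finite simple groups, but it needs no Deligne--Lusztig theory, no $\mathbf{Z}_p^*$-theorem for odd primes and no computer calculation. The groups of Lie type are treated all at once, by means of the Steinberg character and a congruence that goes back to Gow.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group, let $p$ be a prime and write $\OB_p(G)$ for the largest normal $p$-subgroup of $G$. Two classical theorems locate a $p$-element $x\in G$ by comparing it with each of its conjugates. By the Baer--Suzuki theorem, $x$ lies in $\OB_p(G)$ as soon as every subgroup $\la x,x^g\ra$ is a $p$-group. By the $\ZB_p^*$-theorem, $x$ is central modulo $\OB_{p'}(G)$ as soon as every commutator $[x,g]=x^{-1}x^g$ has order prime to $p$. The latter is due to Glauberman \cite{Glauberman} when $p=2$, and for odd $p$ it was deduced from the classification of finite simple groups in \cite{Ar,GR}.

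Guralnick and Robinson \cite[Theorems A and D]{GR} proved that an element $x$ of prime order is central modulo $\OB_p(G)$ if every $[x,g]$ is a $p$-element. The same statement for $p$-elements $x$ is \cite[Theorem 1.4]{GM}, and further variations appear in \cite{GTT}. Tong-Viet \cite[Theorem 1.1]{TV} removed every restriction on $x$. The purpose of this note is to give a simpler proof of that theorem.

\begin{thm}[Tong-Viet]\label{th:main}
For an element $x$ of a finite group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] All the commutators $[x,g]$ with $g\in G$ are $p$-elements.
\item[(ii)] The image of $x$ in $G/\OB_p(G)$ is central.
\end{enumerate}
\end{thm}

The proof in \cite{TV}, which is the only one we know of, reduces the problem to almost simple groups. Its hardest case is that of the groups of Lie type in characteristic $r\neq p$. There it requires a character of $p$-defect zero and degree prime to $r$, found family by family from Deligne--Lusztig theory and character tables, and it concludes with the $\ZB_r^*$-theorem. We use the following statement instead. It does not involve $p$, and its proof is one paragraph long.

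\begin{thm}\label{th:Gow}
Let $S$ be a finite simple group of Lie type in characteristic $r$, and suppose that $x\in\Aut(S)$ normalizes no proper parabolic subgroup of $S$. Then every $r'$-element of $S$ is conjugate to $[g,x]$ for some $g\in S$.
\end{thm}

This is a variant of Gow's theorem \cite[Theorem 2]{Gow} that a product of two regular semisimple classes of $S$ contains all the nontrivial semisimple elements, and we prove it by Gow's method. Guralnick and Tiep \cite{GT} have already extended Gow's theorem so as to allow outer automorphisms. Our contribution is the observation that a result of this kind settles the Lie type case of Theorem \ref{th:main}: it forces $x$ to normalize a proper parabolic subgroup, and to that subgroup induction applies.

\begin{rem}\label{rem1}
The two proofs compare as follows in the other cases.
\begin{enumerate}
\item[(i)] In characteristic $p$ we keep the argument with the Steinberg character from \cite{TV}, but Kazarin's theorem on classes of prime power size is no longer needed.
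\item[(ii)] In \cite{TV}, the sporadic groups, the Tits group and the groups $\AAA_n$ with $n\leq 19$ are handled by computing structure constants. Here two $3$-cycles dispose of $\AAA_n$ for all $n\geq 7$, and for the sporadic groups and the Tits group we read a few facts from the Atlas. Lemmas \ref{lem:zipper}, \ref{lem:Zstar} and \ref{lem:sporadic} serve only to replace the computation for these $27$ groups.
\item[(iii)] For almost simple groups, \cite[Theorem 1.2]{TV} gives more than Theorem \ref{th:main} requires, namely a nontrivial commutator $[x,g]$ of order prime to $p$. We do not reprove this refinement.
\end{enumerate}
\end{rem}

Section \ref{sec2} lists the known results that we quote, and Section \ref{sec3} contains the proofs of Theorems \ref{th:main} and \ref{th:Gow}.

\medskip

We use the notation of \cite{Isaacs-ct,Isaacs-fg} and name simple groups as in \cite{ATLAS}. If $x$ is an automorphism of a group $H$, then $[g,x]=g^{-1}g^x=[x,g]^{-1}$ for $g\in H$. These elements generate an $x$-invariant normal subgroup $[H,x]$ of $H$. A nonabelian simple group is identified with its group of inner automorphisms.

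\section{Preliminaries}\label{sec2}

We begin with Wielandt's zipper lemma and Glauberman's original $\ZB^*$-theorem. Both are independent of the classification.

\begin{lem}\label{lem:zipper}\emph{(\cite[Theorem 2.9]{Isaacs-fg}).}
Let $A$ be a subgroup of a finite group $G$ which is subnormal in every proper subgroup of $G$ containing it. If $A$ lies in two different maximal subgroups of $G$, then $A$ is subnormal in $G$.
\end{lem}

\begin{lem}\label{lem:Zstar}\emph{(\cite[Theorem 1]{Glauberman}).}
In a finite group $G$ with $\OB_{2'}(G)=1$, every noncentral $2$-element commutes with one of its other conjugates.
\end{lem}

By a simple group of Lie type in characteristic $r$ we mean a simple group of the form $S=\mathbf{G}^F/\ZB(\mathbf{G}^F)$, where $\mathbf{G}$ is a simply connected simple algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism. This excludes the Tits group, but it includes $\AAA_5\cong\PSL_2(4)$, $\AAA_6\cong\PSL_2(9)$, $\mathrm{G}_2(2)'\cong\PSU_3(3)$ and ${}^2\mathrm{G}_2(3)'\cong\PSL_2(8)$. The Borel subgroups of $S$ are the normalizers of its Sylow $r$-subgroups, and the parabolic subgroups are their overgroups. Thus $\Aut(S)$ acts on the simplicial complex $\Delta$ of chains of proper parabolic subgroups, which is the barycentric subdivision of the building of $S$. Let $\St\in\Irr(S)$ be the Steinberg character.

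\begin{lem}\label{lem:Lie}
Let $S$ be a simple group of Lie type in characteristic $r$.
\begin{enumerate}
\item[(i)] Every proper parabolic subgroup $P$ satisfies $\NB_S(\OB_r(P))=P$ and $\CB_S(\OB_r(P))\leq \OB_r(P)$.
\item[(ii)] If $S$ has $BN$-rank at least $2$, then the proper parabolic subgroups containing a given Borel subgroup generate $S$. If $S$ has $BN$-rank $1$, then the Borel subgroups are maximal, and the intersection of two of them lies in no third.
\item[(iii)] The reduced homology of $\Delta$ over $\mathbb{C}$ is nonzero in just one dimension, where it affords $\St$. We have $\St(y)=\pm|\CB_S(y)|_r$ for every $r'$-element $y\in S$.
\item[(iv)] Every $\theta\in\Irr(S)$ other than $\St$ lies in the principal $r$-block. That is, if $\mathfrak{m}$ is a maximal ideal of the ring of algebraic integers with $r\in\mathfrak{m}$, then
\[
\frac{|y^S|\,\theta(y)}{\theta(1)}\equiv |y^S| \pmod{\mathfrak{m}}\qquad\text{for all } y\in S.
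\]
\end{enumerate}
\end{lem}

These facts are standard. For (i) and the first part of (ii), see \cite[Section 2.6]{GLS3}. The second part of (ii) concerns the doubly transitive actions of $\PSL_2(q)$, $\PSU_3(q)$, ${}^2\mathrm{B}_2(q)$ and ${}^2\mathrm{G}_2(q)$, described in \cite[Section 7.7]{DM}. Their two-point stabilizers have orders $(q-1)/(2,q-1)$, $(q^2-1)/(3,q+1)$, $q-1$ and $q-1$, whereas their three-point stabilizers have orders at most $1$, $(q+1)/(3,q+1)$, $1$ and $2$. Part (iii) is the Solomon--Tits theorem \cite{Solomon} together with \cite[Theorem 6.5.9]{Carter}, and (iv) is due to Dagger \cite{Dagger} and Humphreys \cite{Humphreys}.

A character $\chi\in\Irr(G)$ has $p$-defect zero if $\chi(1)_p=|G|_p$. Such a character vanishes on all elements of order divisible by $p$ (\cite[Theorem 8.17]{Isaacs-ct}).

\begin{lem}\label{lem:sporadic}\emph{(\cite{ATLAS}).}
Let $S$ be a sporadic simple group or the Tits group, and let $S\leq G\leq\Aut(S)$.
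\begin{enumerate}
\item[(i)] We have $|G:S|\leq 2$, and no subgroup of $S$ of odd prime order is central in its normalizer in $S$.
\item[(ii)] The group $G$ has two nonconjugate maximal subgroups of odd index.
\item[(iii)] If $p$ is an odd prime and $S$ has no character of $p$-defect zero, then $p=3$ and $S$ is $\Suz$ or $\Co_3$.
\item[(iv)] If $S$ is $\Suz$ or $\Co_3$, then $S$ has two nonconjugate maximal subgroups of index prime to $3$, and $\OB_3(\CB_S(t))=1$ for every involution $t\in G$.
\end{enumerate}
\end{lem}

We indicate where to look. For (i), if $s$ is an odd prime, then $S$ never has $s-1$ classes of elements of order $s$ with the same centralizer order; the normalizers themselves are tabulated for the sporadic groups in \cite[Table 5.3]{GLS3}. Part (ii) is visible in the lists of maximal subgroups (see also \cite{BBGT}), and (iii) in the lists of character degrees (see also \cite[Corollary 2]{GO}). For (iv), the relevant subgroups are as follows.
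\[
\begin{array}{l|l|l}
S&\text{maximal subgroups}&\text{the groups }\CB_S(t)\\ \hline
\Suz&3^5{:}\MMM_{11},\ \ 3.\PSU_4(3).2&2^{1+6}.\PSU_4(2),\ \ (2^2\times\PSL_3(4)){:}2,\ \ \mathrm{J}_2{:}2,\ \ \MMM_{12}{:}2\\
\Co_3&3^5{:}(2\times \MMM_{11}),\ \ 3^{1+4}{:}4\SSS_6&2.\SSS_6(2),\ \ 2\times\MMM_{12}
\end{array}
\]

\section{Orders of commutators}\label{sec3}

Let $S$ be a finite nonabelian simple group, let $x\in\Aut(S)$ and put $G=S\la x\ra$. For $\theta\in\Irr(S)$, define
\[
c_\theta=\frac{\theta(1)}{|S|}\sum_{g\in S}\theta([g,x]).
\]
The first two parts of the next lemma are a form of the usual structure constant formula. The third is the identity on which the proof of \cite[Theorem 3.1]{TV} rests.

\begin{lem}\label{lem:count}
Let $\theta\in\Irr(S)$ and $y\in S$.
\begin{enumerate}
\item[(i)] If $\theta$ has an extension $\chi$ to $G$, then $c_\theta=|\chi(x)|^2$, and otherwise $c_\theta=0$. In particular, $c_\theta$ is an algebraic integer.
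\item[(ii)] The number of $g\in S$ with $[g,x]\in y^S$ is
\begin{equation}\label{eq:count}
\sum_{\phi\in\Irr(S)}c_\phi\,\frac{|y^S|\,\phi(y^{-1})}{\phi(1)}.
\end{equation}
\item[(iii)] If $\theta$ has $p$-defect zero and $[g,x]$ is a $p$-element for all $g\in S$, then $c_\theta=\theta(1)^2/|S:\CB_S(x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a representation $\rho$ of $G$ affords an extension $\chi$ of $\theta$. By Schur's lemma, $\sum_{g\in S}\rho(g^{-1}x^{-1}g)$ is the scalar $|S|\chi(x^{-1})/\theta(1)$. Multiplying by $\rho(x)$ and taking traces gives $c_\theta=|\chi(x)|^2$. If $\theta$ does not extend, then it is not $x$-invariant, because $G/S$ is cyclic (\cite[Corollary 11.22]{Isaacs-ct}). In this case let $\rho$ afford $\theta$. The matrix $A=\sum_{g\in S}\rho(g^{-1}g^x)$ satisfies $\rho(h)A=A\rho(h^x)$ for all $h\in S$, so $A=0$ by Schur's lemma. This proves (i).

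By column orthogonality, the characteristic function of $y^S$ is $(|y^S|/|S|)\sum_\phi\phi(y^{-1})\phi$. Evaluating it at $[g,x]$ and summing over $g$ gives (ii). In (iii), $\theta([g,x])=0$ unless $g\in\CB_S(x)$, and the formula follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:Gow}}]
Since $G$ acts on $\Delta$, the homology in Lemma \ref{lem:Lie}(iii) affords an extension $\chi$ of $\St$ to $G$. By hypothesis, $x$ stabilizes no nonempty simplex of $\Delta$, so $\chi(x)=\pm1$ by the Hopf trace formula. Hence $c_{\St}=1$. Let $y\in S$ be an $r'$-element; we may assume that $y\neq1$. Lemma \ref{lem:Lie}(i), applied to the Borel subgroups, shows that $y$ centralizes no Sylow $r$-subgroup of $S$, so $r$ divides $|y^S|$. By Lemmas \ref{lem:Lie}(iv) and \ref{lem:count}(i), all the terms of \eqref{eq:count} with $\phi\neq\St$ therefore lie in $\mathfrak{m}$. The remaining term is
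\[
\pm\frac{|y^S|\,|\CB_S(y)|_r}{|S|_r}=\pm|y^S|_{r'},
\]
which does not lie in $\mathfrak{m}$. So the sum \eqref{eq:count} is nonzero.
\end{proof}

The next result is the case of Theorem \ref{th:main} that remains after induction.

\begin{thm}\label{th:simple}
Let $S$ be a finite nonabelian simple group, let $x\in\Aut(S)$ and let $p$ be a prime. Suppose that $[g,x]$ is a $p$-element for all $g\in S$, and that $[H,x]\leq\OB_p(H)$ for every proper $x$-invariant subgroup $H$ of $S$. Then $x=1$.
\end{thm}

\begin{proof}
Suppose that $x\neq1$, so that $[S,x]=S$, and put $G=S\la x\ra$. The second hypothesis implies that
\begin{equation}\label{eq:cent}
x\text{ centralizes every proper $x$-invariant subgroup $H$ of $S$ with }\OB_p(H)=1.
\end{equation}
By the classification, there are three cases.

\smallskip
(a) Let $S$ be a sporadic group or the Tits group. Suppose that $\la x\ra$ has a subgroup $Y$ of odd prime order different from $p$. Then $Y\leq S$, and $H=\NB_S(Y)$ is a proper $x$-invariant subgroup. As $\la x\ra$ acts trivially on $H/\OB_p(H)$, we get $[H,Y]\leq\OB_p(H)\cap Y=1$, contrary to Lemma \ref{lem:sporadic}(i). So $x$ is a $\{2,p\}$-element.

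Suppose that $p$ is odd. If $x$ were a $2$-element, then by Lemma \ref{lem:Zstar} it would commute with some conjugate $x^g\neq x$, where we may take $g\in S$, and $[g,x]$ would be a nontrivial $2$-element. Hence $p$ divides the order of $x$. By Lemma \ref{lem:count}(i) and (iii), a character of $S$ of $p$-defect zero would extend to some $\chi\in\Irr(G)$ with $\chi(x)\neq0$. This is impossible, since $|G:S|\leq2$ and so $\chi$ also has $p$-defect zero. Thus $p=3$ and Lemma \ref{lem:sporadic}(iv) applies. If $\la x\ra$ contained an involution $t$, then $x$ would centralize $\CB_S(t)$ by \eqref{eq:cent}, and the $3$-part of $x$ would lie in $\OB_3(\CB_S(t))=1$. So $x$ is a $3$-element and $G=S$.

Whether $p$ is odd or not, $x$ is now a $p$-element, and it lies in two different maximal subgroups of $G$ by Sylow's theorem and Lemma \ref{lem:sporadic}(ii) or (iv). Let $x\in M<G$ and $H=M\cap S$. Then $H<S$ and $M=H\la x\ra$, so $\OB_p(H)\la x\ra$ is a normal $p$-subgroup of $M$. Hence $\la x\ra$ is subnormal in $M$. By Lemma \ref{lem:zipper} it is subnormal in $G$, and so $x\in\OB_p(G)=1$, a contradiction.

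\smallskip
(b) Let $S=\AAA_n$ with $n\geq7$, so that $x\in\SSS_n$. Choose a shortest cycle of $x$, of length $\ell\geq1$. If $n-\ell\geq5$, then by \eqref{eq:cent} $x$ centralizes the alternating group on the other $n-\ell$ points. It then fixes these points, which gives $\ell=1$ and $x=1$. Hence $\ell\geq n-4\geq 3$. So $x$ has no fixed point, and its cycles do not all have length $3$. Label the points so that $x$ maps $1\mapsto2\mapsto3\mapsto4$.

If $g$ is a $3$-cycle with support $T$, then $[g,x]$ is a product of two $3$-cycles with supports $T$ and $T^x$. For $T=\{1,2,3\}$ this is a nontrivial element of $\AAA_4$, so $p\leq3$. For $T=\{1,2,k\}$, where $k\geq4$ is chosen with $k^x\neq1$, we have $T\cap T^x=\{2\}$, and $[g,x]$ is a $5$-cycle. So $p=5$, a contradiction.

\smallskip
(c) Let $S$ be of Lie type in characteristic $r$. By Burnside's $p^aq^b$-theorem, $S$ has an element of prime order different from $p$ and $r$, and this element is not conjugate to any $[g,x]$. By Theorem \ref{th:Gow}, $x$ normalizes a proper parabolic subgroup $P$.

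Suppose that $p=r$. Then $\St$ has $p$-defect zero, so $|S|_p^2/|S:\CB_S(x)|$ is an integer by Lemma \ref{lem:count}(i) and (iii). Thus $\CB_S(x)$ and $P$ have coprime indices, and $S=\CB_S(x)P$. Since $[cu,x]=[u,x]$ for $c\in\CB_S(x)$ and $u\in P$, we obtain $S=[S,x]\leq P$, a contradiction.

Suppose that $p\neq r$. By Lemma \ref{lem:Lie}(i), $\OB_p(Q)=1$ for every proper parabolic subgroup $Q$. So by \eqref{eq:cent}, $x$ centralizes each proper parabolic subgroup that it normalizes. In particular, it centralizes a Borel subgroup $B\leq P$. If $B\leq Q<S$, then $\OB_r(Q)\leq B$, so $x$ normalizes $Q=\NB_S(\OB_r(Q))$. If the rank is $1$ and $B_1$ is a second Borel subgroup, then $x$ centralizes $B\cap B_1$, which lies in no third, so $x$ normalizes $B_1$. In every rank, Lemma \ref{lem:Lie}(ii) now shows that $S$ is generated by proper parabolic subgroups normalized by $x$. Hence $x$ centralizes $S$, a final contradiction.
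\end{proof}

It remains to carry out the induction, which is shortest when $x$ is allowed to be any automorphism. The treatment of permuted simple factors below is that of \cite{GTT} and \cite[Lemma 2.5]{TV}.

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Clearly (ii) implies (i). For the converse it suffices to show that if $x$ is an automorphism of $G$ and every $[g,x]$ with $g\in G$ is a $p$-element, then the normal subgroup $L=[G,x]$ is a $p$-group. Take a counterexample with $|G|$ minimal. The hypothesis passes to $x$-invariant subgroups and to quotients by $x$-invariant normal subgroups, so $\OB_p(G)=1$. As $L$ is generated by $p$-elements but is not a $p$-group, it is not nilpotent.

Let $N$ be a proper $x$-invariant normal subgroup of $G$. Then $[N,x]\leq\OB_p(N)\leq \OB_p(G)=1$. Applying $x$ to $gng^{-1}$, where $g\in G$ and $n\in N$, we find that $g^{-1}g^x$ commutes with $n$. Thus $L$ centralizes every such $N$. Since $L$ is nonabelian, it follows that $L=G$, and hence $N\leq\ZB(G)$. If $N\neq1$, then $G/N=[G/N,x]$ is a $p$-group by minimality, which makes $G$ nilpotent. So $N=1$.

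Consequently $G$ is a direct product of nonabelian simple groups, permuted transitively by $\la x\ra$. Choose an element $g$ of prime order different from $p$ in one of the factors. If there were more than one factor, then $g^x$ would lie in another, and $[g,x]$ would have the same order as $g$. So $G$ is simple. By minimality the hypotheses of Theorem \ref{th:simple} hold, whence $x=1$ and $L=1$. This contradiction proves the theorem.
\end{proof}

\end{document}
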